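\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large A short proof of global existence for stochastic
reaction-diffusion equations with super-linear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

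\begin{abstract}
Dalang, Khoshnevisan and Zhang proved that the equation
\[
  \dot u=\tfrac12u''+b(u)+\sigma(u)\,\xi
\]
on $[0,1]$, with space-time white noise $\xi$, Dirichlet boundary conditions
and locally Lipschitz coefficients, is globally well posed when
$|b(z)|=O(|z|\log|z|)$ and $|\sigma(z)|=o(|z|(\log|z|)^{1/4})$.
We give a short proof. We stop the solution at the moving barrier
$\exp(\lambda\e^{Kt})$ and measure its moments against the same barrier.
One linear inequality then covers an arbitrary time interval, with no
restarting, no H\"older estimates and no comparison theorem. The proof also
allows $O$ in place of $o$, and merely continuous initial data. In addition,
we give an elementary proof of their non-explosion theorem for
$L^2$ solutions.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{SHE}
  \dot u(t,x)=\tfrac12u''(t,x)+b(u(t,x))+\sigma(u(t,x))\,\xi(t,x),
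  \qquad t>0,\ 0<x<1,
\end{equation}
with $u(t,0)=u(t,1)=0$ and $u(0,\cdot)=u_0$. Here $\xi$ is space-time white
noise, and $b$, $\sigma$ and $u_0$ are nonrandom measurable functions.

For Lipschitz coefficients, solutions exist for all time \cite{Walsh}.
Bonder and Groisman \cite{BG} showed that they explode almost surely when
$\sigma$ is a nonzero constant, $u_0\ge0$, and $b\ge0$ is convex with
$\int^\infty\d z/b(z)<\infty$. This includes drifts that grow like
$z(\log z)^{1+\varepsilon}$. Dalang, Khoshnevisan and Zhang \cite{DKZ}
proved two theorems showing that there is no explosion at $\varepsilon=0$.
The purpose of this paper is to give simple proofs of both. The first
concerns weak solutions.

\begin{definition}\label{def:weak}
Let $u_0\in L^2[0,1]$ and let $\tau$ be a stopping time. A random field $u$
on $[0,\tau)\times[0,1]$ is an \emph{$\L^2_{\rm loc}$-solution} of
\eqref{SHE} if the following holds for each $\phi\in C^2[0,1]$ with
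$\phi(0)=\phi(1)=0$. Almost surely, for all $t<\tau$,
\[
  \int_0^1u(t)\phi\,\d x=\int_0^1u_0\phi\,\d x
  +\int_0^t\!\!\int_0^1\tfrac12u\phi''\,\d x\,\d s
  +\int_0^t\!\!\int_0^1b(u)\phi\,\d x\,\d s
  +\int_0^t\!\!\int_0^1\sigma(u)\phi\,\xi(\d s\,\d x),
\]
and the Lebesgue integrals converge absolutely.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{DKZ}}]\label{th:L2}
Let $u_0\in L^2[0,1]$, let $\sigma$ be bounded, and let $b$ be locally
bounded with $|b(z)|=O(|z|\log|z|)$ as $|z|\to\infty$. Then every
$\L^2_{\rm loc}$-solution satisfies
\[
  \sup_{0\le t<\tau\wedge T}\int_0^1|u(t,x)|^2\,\d x<\infty
  \qquad\text{a.s., for every }T>0.
\]
\end{theorem}

\begin{remark}
Local boundedness of $b$ is implicit in \cite{DKZ}, where it is used to
define the constant $C_b$. We assume neither continuity nor finiteness of
$t\mapsto\|u(t)\|_{L^2}$.
\end{remark}

The second theorem is the well-posedness result, and is our main concern.
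Let $G_t(x,y)$ and $\cG_t$ be the Dirichlet heat kernel and semigroup of
$\frac12\partial_x^2$ on $[0,1]$; see Appendix~\ref{app}. For random fields
$f$ and $g$, write
\begin{equation}\label{I}
  I[f,g](t,x):=\int_0^t\!\!\int_0^1G_{t-s}(x,y)
  \big[f(s,y)\,\d y\,\d s+g(s,y)\,\xi(\d s\,\d y)\big].
\end{equation}

\begin{definition}
A random field $u$ on $\R_+\times[0,1]$ is a \emph{random field solution}
of \eqref{SHE} if, for each $(t,x)$,
\begin{equation}\label{mild}
  u(t,x)=(\cG_tu_0)(x)+I[b(u),\sigma(u)](t,x)\qquad\text{a.s.}
\end{equation}
The stochastic integral is the localized Walsh integral, which requires
only that the integrand be square integrable almost surely.
\end{definition}

\begin{theorem}\label{th:main}
Let $u_0$ be continuous with $u_0(0)=u_0(1)=0$. Let $b$ and $\sigma$ be
locally Lipschitz, with
\begin{equation}\label{O}
  |b(z)|=O(|z|\log|z|)\quad\text{and}\quad
  |\sigma(z)|=O\big(|z|(\log|z|)^{1/4}\big)\qquad\text{as }|z|\to\infty.
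\end{equation}
Then \eqref{SHE} has exactly one random field solution $u$ with paths in
$C(\R_+\times[0,1])$. In particular, $u$ is almost surely bounded on
$[0,T]\times[0,1]$ for every $T>0$.
\end{theorem}

This contains \cite[Theorem 1.9]{DKZ}, which assumes in addition that $u_0$
is H\"older continuous and that $|\sigma(z)|=o(|z|(\log|z|)^{1/4})$.

The proof in \cite{DKZ} stops the solution at a constant level, which
excludes explosion only up to a small deterministic time. It then restarts
by the Markov property, using H\"older estimates up to the boundary, and
reaches general drifts through a comparison theorem. Chen and Huang
\cite{CH} adapted the method of \cite{DKZ} to $\R^d$.
Salins \cite{Salins} introduced a different method, based on a sequence of
stopping times, which handles Osgood drifts. For $b(z)=z\log|z|$ it allows
$\sigma$ to grow like $|z|(\log|z|)^\gamma$ with $\gamma<\frac14$.
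Chen, Foondun, Huang and Salins \cite{CFHS} improved this to
$|z|(\log|z|)^{1/4}(\log\log|z|)^{-1/2}$, which still falls short of the
range in \cite{DKZ}. For polynomial noise coefficients with periodic
boundary conditions, see \cite{SalinsPoly}.

We let the stopping level move, taking it to be
$h(t)=\exp(\lambda\e^{Kt})$. Below $h$, the coefficients have linear growth
with constants of order $\log h$ and $(\log h)^{1/4}$. Because
$h'/h=K\log h$, convolution with the heat kernel turns these constants into
$K^{-1}$ and $K^{-1/4}$, whatever the value of $\lambda$. For large $K$ it
follows at once that the stopped solution is of size $\e^{-\lambda}h(t)$ in
$L^8(\Omega)$. Taking the supremum over $(t,x)$ costs only a factor of order
$\lambda$, so the barrier is unlikely to be reached when $\lambda$ is large.

The tools are known. Exponentially weighted moment norms come from
Foondun and Khoshnevisan \cite{FK} and are used in \cite{DKZ}.
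Time-dependent weights have been used to control the spatial growth of
solutions on unbounded domains \cite{SZ,SalinsUnb}. The closest instance we
know is due to Joseph and Ovhal \cite{JO}, who run a Picard iteration on
$\R$ with the weight $\exp((A|x|+C)\e^{Bt})$ and a time-independent
truncation. Lemma~\ref{lem:max} is the factorization method of Da Prato,
Kwapie\'n and Zabczyk \cite{DPKZ} with a monotone weight inserted.
Our simplification comes from using one function as both the stopping level
and the weight.

Theorem~\ref{th:L2} is proved in \cite{DKZ} with an energy identity and the
logarithmic Sobolev inequality. Shang, Wang and Zhang \cite{SWZ} gave another
proof, which applies Jensen's inequality to the mild equation and then a
logarithmic Gronwall lemma with a singular kernel. We also argue pathwise
from the mild equation, but we cut the drift at the height
$\|u(t)\|_{L^2}^3$, which leaves only the inequality $y'\le Cy\log y$.
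For the existence of $L^2$ solutions, see \cite{SWZ,FKN}.

\medskip\noindent\textbf{Notation and standard facts.}
We write $\L^p=L^p[0,1]$, $\|X\|_8=(\E X^8)^{1/8}$ and
$\br z=\max(\e,|z|)$. The symbol $C_T$ stands for finite constants that
depend only on $T$. Random fields are jointly measurable and adapted to a
filtration that satisfies the usual conditions and for which $\xi$ is a
white noise. We use three properties of the Walsh integral
\cite{Walsh,Kh}.
\begin{enumerate}
\item \emph{The Burkholder--Davis--Gundy (BDG) inequality}
\cite[Proposition 4.4]{Kh}, for the eighth moment:
$\|\iint\Phi\,\d\xi\|_8^2\le32\iint\|\Phi(s,y)\|_8^2\,\d y\,\d s$.
\item \emph{Locality.} If $\tau$ is a stopping time, then $\Phi$ and
$\Phi\1_{\{s\le\tau\}}$ have the same integral over $(0,t)\times(0,1)$,
almost surely on $\{t\le\tau\}$.
\item \emph{The stochastic Fubini theorem} \cite[Theorem 2.6]{Walsh}.
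If $\nu$ is a finite measure and $(\Phi_a)$ is a jointly measurable family
of random fields with $\sup_a\E\iint\Phi_a^2<\infty$, then integration
against $\nu(\d a)$ commutes with integration against $\xi$.
\end{enumerate}
Sections~\ref{sec:prep} and \ref{sec:main} prove Theorem~\ref{th:main} and
can be read independently of Section~\ref{sec:L2}.

\section{Proof of Theorem \ref{th:L2}}\label{sec:L2}

Fix $T>0$, and choose $L$ such that $|b(z)|\le L\br z\log\br z$ for all $z$.
Let $g=\sigma(u)\1_{\{s<\tau\}}$ and $v=I[0,g]$. Since $g$ is bounded, $v$
has a continuous version on $[0,T]\times[0,1]$. This classical fact is the
case $h\equiv1$ of Lemma~\ref{lem:max} below. Set
\[
  A:=\e+\|u_0\|_{\L^2}+\sup_{[0,T]\times[0,1]}|v|<\infty,
  \qquad m(t):=\max\big(\e,\|u(t)\|_{\L^2}\big)\in[\e,\infty].
\]

\emph{Step 1: The mild form.}
Let $e_n(x)=\sqrt2\sin(n\pi x)$ and $\mu_n=n^2\pi^2/2$, and write
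$\varphi_n=\int_0^1\varphi e_n\,\d x$ for the sine coefficients of a function
$\varphi$. Put $W_n(t)=\int_0^t\int_0^1ge_n\,\d\xi$. By the stochastic Fubini
theorem, $v(t)_n=\int_0^t\e^{-\mu_n(t-s)}\,\d W_n(s)$, so that
$v(t)_n=W_n(t)-\mu_n\int_0^tv(s)_n\,\d s$. Subtract this from the identity
in Definition~\ref{def:weak} with $\phi=e_n$, and solve the resulting scalar
linear equation. Outside one null set, for all $n$ and all $t<\tau\wedge T$,
\[
  u(t)_n=v(t)_n+\e^{-\mu_nt}(u_0)_n
  +\int_0^t\e^{-\mu_n(t-s)}\,b(u(s))_n\,\d s.
\]
The rest of the proof is deterministic. Minkowski's inequality in $\ell^2$
and Lemma~\ref{lem:smooth} give
\begin{equation}\label{m}
  m(t)\le A+\int_0^t\big\|\cG_{t-s}\,b(u(s))\big\|_{\L^2}\,\d s
  \qquad(t<\tau\wedge T).
\end{equation}
Let $t_0<\tau\wedge T$. By \eqref{smooth}, the integrand is at most
$(t-s)^{-3/4}\|b(u(s))e_1\|_{\L^1}$, and the second factor is integrable on
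$(0,t_0)$ by Definition~\ref{def:weak}. Young's convolution inequality shows
that $m\in L^{5/4}(0,t_0)$. Hence $m\log m$ is integrable on $(0,t_0)$.

\emph{Step 2: Cutting the drift.}
Fix $s$ with $m=m(s)<\infty$. Write $b(u(s))=\varphi+\psi$, where
$\varphi=b(u(s))\1_{\{|u(s)|\le m^3\}}$. Since $(\log z)/z$ decreases for
$z\ge\e$,
\[
  \|\varphi\|_{\L^2}\le3L\log m\,\|\br{u(s)}\|_{\L^2}\le6Lm\log m,
  \qquad
  \|\psi\|_{\L^1}\le L\,\frac{\log(m^3)}{m^3}\,\|u(s)\|_{\L^2}^2\le3L.
\]
By \eqref{smooth}, the integrand in \eqref{m} is therefore at most
$6Lm(s)\log m(s)+3L(t-s)^{-1/4}$. Thus
\[
  m(t)\le y(t):=A+4LT^{3/4}+6L\int_0^tm(s)\log m(s)\,\d s.
\]
By Step 1, $y$ is locally absolutely continuous on $[0,\tau\wedge T)$.
It satisfies $(\log y)'\le6L\log y$ almost everywhere, and so
$m(t)\le y(0)^{\exp(6LT)}$ for all $t<\tau\wedge T$. \qed

\section{Preparation for the proof of Theorem \ref{th:main}}\label{sec:prep}

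\subsection{Moments of convolutions}

Let $f$ and $g$ be bounded random fields. For $0\le\alpha<\frac14$, let
$I_\alpha$ be the integral \eqref{I} with $G_{t-s}$ replaced by
$(t-s)^{-\alpha}G_{t-s}$, so that $I_0=I:=I[f,g]$. Suppose that
$\|f(s,y)\|_8\le F(s)$ and $\|g(s,y)\|_8\le H(s)$ for all $(s,y)$, with $F$
and $H$ continuous. The Minkowski and BDG inequalities, with \eqref{Gq} for
$q=1,2$, give
\begin{equation}\label{basic}
  \|I_\alpha(t,x)\|_8\le\int_0^t\frac{F(s)}{(t-s)^\alpha}\,\d s
  +6\left(\int_0^t\frac{H(s)^2}{(t-s)^{2\alpha+1/2}}\,\d s\right)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:max}
Let $h$ be positive, continuous and nondecreasing on $[0,T]$. Suppose that
$\|f(s,y)\|_8$ and $\|g(s,y)\|_8$ are at most $\varepsilon h(s)$ on
$[0,T]\times[0,1]$. Then $I$ has a continuous version on this set, and
\[
  \bigg\|\sup_{t\le T,\ x\in[0,1]}\frac{|I(t,x)|}{h(t)}\bigg\|_8
  \le C_T\,\varepsilon .
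\]
The constant $C_T$ does not depend on $h$.
\end{lemma}

\begin{proof}
Let $Y=I_{1/5}$. Since $h$ is nondecreasing, \eqref{basic} gives
$\|Y(r,z)\|_8\le C_T\varepsilon h(r)$. Hence the norm $Z$ of $Y/h$ in
$L^8([0,T]\times[0,1])$ satisfies $\|Z\|_8\le C_T\varepsilon$.
We have $\int_s^t(t-r)^{-4/5}(r-s)^{-1/5}\,\d r=\pi/\sin(\pi/5)$. So the
semigroup property and the ordinary and stochastic Fubini theorems show
that, for each $(t,x)$, almost surely,
\begin{equation}\label{fact}
  I(t,x)=\frac{\sin(\pi/5)}{\pi}\int_0^t\!\!\int_0^1
  (t-r)^{-4/5}G_{t-r}(x,z)\,Y(r,z)\,\d z\,\d r.
\end{equation}
By \eqref{Gq}, $\int_0^1[r^{-4/5}G_r(x,z)]^{8/7}\,\d z\le r^{-69/70}$, which
is integrable on $(0,T)$. H\"older's inequality and $h(r)\le h(t)$ therefore
bound the right side of \eqref{fact} in absolute value by $C_Th(t)Z$, for all
$(t,x)$ at once.

That right side is continuous in $(t,x)$ when $Y$ is continuous with compact
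support in $(0,T)\times(0,1)$, by dominated convergence. By density and the
bound just proved, it is continuous for every $Y\in L^8$. It is the required
version.
\end{proof}

\subsection{The barrier}

We use the growth condition in the form
\begin{equation}\label{growth}
  |b(z)|\le L\br z\log\br z,\qquad
  |\sigma(z)|\le L\br z(\log\br z)^{1/4}\qquad(z\in\R).
\end{equation}
Fix $K=K(L)$ so large that
\begin{equation}\label{K}
  L\big[K^{-1}+6(\pi/K)^{1/4}\big]\le\tfrac12 .
\end{equation}
For $\lambda\ge1$, define
\[
  \ell(t):=\lambda\e^{Kt},\qquad h(t):=\e^{\ell(t)} .
\]

\begin{lemma}\label{lem:h}
For all $\lambda\ge1$ and $t>0$,
\[
  \int_0^t\ell(s)h(s)\,\d s\le\frac{h(t)}K,\qquad
  \int_0^t\frac{\ell(s)^{1/2}h(s)^2}{(t-s)^{1/2}}\,\d s
  \le\Big(\frac\pi K\Big)^{1/2}h(t)^2 .
\]
\end{lemma}

\begin{proof}
The first bound holds because $h'=K\ell h$. In the second, substitute
$r=\ell(t)-\ell(s)$. Then $h(s)=\e^{-r}h(t)$, $|\d r|=K\ell(s)\,\d s$ and
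$r\le K\ell(t)(t-s)$. Also $\ell(t)/\ell(s)\le1+r\le\e^{2r}$, since
$\ell(s)\ge1$. Therefore
\[
  \frac{\ell(s)^{1/2}h(s)^2}{(t-s)^{1/2}}\,\d s
  \le h(t)^2\Big(\frac{\ell(t)}{\ell(s)}\Big)^{1/2}
  \frac{\e^{-2r}}{\sqrt{Kr}}\,|\d r|
  \le h(t)^2\,\frac{\e^{-r}}{\sqrt{Kr}}\,|\d r| .
\]
Finally, $\int_0^\infty r^{-1/2}\e^{-r}\,\d r=\sqrt\pi$.
\end{proof}

\subsection{A uniform tail bound}

The next estimate is the heart of the proof. It depends on the coefficients
only through $L$.

\begin{proposition}\label{pr:tail}
Assume \eqref{growth}. Let $u$ be a continuous random field solution of
\eqref{SHE}, and put $a:=\e+\|u_0\|_{\L^\infty}$. Then for all $T>0$ and
$\lambda\ge\log(2a)$,
\[
  \P\Big\{\sup_{t\le T}\|u(t)\|_{\L^\infty}\ge\exp\big(\lambda\e^{KT}\big)\Big\}
  \le\big(C_T\,aL\,\e^{KT}\lambda\e^{-\lambda}\big)^8 .
\]
\end{proposition}

\begin{proof}
Let $\tau:=\inf\{t\ge0:\|u(t)\|_{\L^\infty}\ge h(t)\}$. Since $h$ increases,
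it suffices to bound $\P\{\tau\le T\}$. Because $h(0)\ge2a$ and $u$ is
continuous, we have $\tau>0$, and $\br{u(t,x)}\le h(t)$ for $t\le\tau$.
In particular,
\[
  Q:=\sup_{t\le T,\ x\in[0,1]}
  \frac{\big\|\br{u(t,x)}\1_{\{t\le\tau\}}\big\|_8}{h(t)}\le1 .
\]
The fields $f=b(u)\1_{\{s\le\tau\}}$ and $g=\sigma(u)\1_{\{s\le\tau\}}$ are
bounded on $[0,T]\times[0,1]$. Up to time $\tau$ we have
$\log\br{u(s,y)}\le\ell(s)$, so \eqref{growth} gives
\begin{equation}\label{fg}
  \|f(s,y)\|_8\le LQ\,\ell(s)h(s),\qquad
  \|g(s,y)\|_8\le LQ\,\ell(s)^{1/4}h(s).
\end{equation}
Let $I$ be the continuous version of $I[f,g]$. By \eqref{mild} and locality,
\begin{equation}\label{uI}
  \br{u(t,x)}\le a+|I(t,x)|\qquad(t\le\tau\wedge T,\ x\in[0,1]).
\end{equation}
This holds almost surely for each $(t,x)$, and then for all $(t,x)$
simultaneously by continuity.

Insert \eqref{fg} into \eqref{basic} with $\alpha=0$. By Lemma~\ref{lem:h}
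and \eqref{K}, $\|I(t,x)\|_8\le\frac12Qh(t)$. So \eqref{uI} yields
$Q\le a\e^{-\lambda}+\frac12Q$, that is,
\[
  Q\le2a\e^{-\lambda}.
\]

Since $1\le\ell(s)\le\lambda\e^{KT}$, it now follows from \eqref{fg} that
Lemma~\ref{lem:max} applies with $\varepsilon=2aL\e^{KT}\lambda\e^{-\lambda}$.
On $\{\tau\le T\}$ we have $\|u(\tau)\|_{\L^\infty}=h(\tau)\ge2a$, so
\eqref{uI} forces $\|I(\tau)\|_{\L^\infty}\ge\frac12h(\tau)$. By Chebyshev's
inequality, $\P\{\tau\le T\}\le(2C_T\varepsilon)^8$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Only the usual localization remains. For a random field $w$ and $\beta>0$,
let $\cN(w):=\sup_{t,x}\e^{-\beta t}\|w(t,x)\|_8$. If $f$ and $g$ are bounded
and $|f|,|g|\le\Lambda|w|$, then \eqref{basic} gives
\begin{equation}\label{contr}
  \cN(I[f,g])\le\Lambda\Big[\frac1\beta+6\Big(\frac\pi{2\beta}\Big)^{1/4}\Big]
  \cN(w)\le\tfrac12\,\cN(w),
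\end{equation}
once $\beta$ is large enough in terms of $\Lambda$. We use the classical
fact that \eqref{SHE} has a continuous random field solution when $b$ and
$\sigma$ are bounded and globally Lipschitz and $u_0$ is as in
Theorem~\ref{th:main} \cite[Chapter 3]{Walsh}. (Picard's iteration converges
by \eqref{contr}, and Lemma~\ref{lem:max} supplies the continuous version.)
For a continuous field $w$, let
$\tau_N(w):=\inf\{t\ge0:\|w(t)\|_{\L^\infty}\ge N\}$.

\begin{lemma}\label{lem:uniq}
Let $N>\|u_0\|_{\L^\infty}$. Let $u$ and $\tilde u$ be continuous random
field solutions with initial value $u_0$, for two pairs of locally Lipschitz
coefficients that agree on $[-N,N]$. Then, almost surely,
$\tau_N(u)=\tau_N(\tilde u)$ and $u=\tilde u$ up to that time.
\end{lemma}

\begin{proof}
Let $\rho=\tau_N(u)\wedge\tau_N(\tilde u)$ and
$w=(u-\tilde u)\1_{\{t\le\rho\}}$, so that $\cN(w)\le2N$. Put
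$f=[b(u)-b(\tilde u)]\1_{\{t\le\rho\}}$ and
$g=[\sigma(u)-\sigma(\tilde u)]\1_{\{t\le\rho\}}$. Then
$|f|,|g|\le\Lambda|w|$, where $\Lambda$ is a Lipschitz constant for $b$ and
$\sigma$ on $[-N,N]$. By locality, $|w|\le|I[f,g]|$ almost surely at each
$(t,x)$, so \eqref{contr} gives $\cN(w)=0$. By continuity, $u=\tilde u$ up to
time $\rho$. If $\rho<\infty$, both fields therefore reach the level $N$ at
time $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Two continuous solutions $u$ and $\tilde u$ agree up to $\tau_N(u)$ by
Lemma~\ref{lem:uniq}, and $\tau_N(u)\to\infty$ by continuity. This proves
uniqueness.

For existence, note that \eqref{O} and continuity give \eqref{growth} for
some $L$. For integers $N>\|u_0\|_{\L^\infty}$, let
\[
  b_N(z):=b\big((z\wedge N)\vee(-N)\big),\qquad
  \sigma_N(z):=\sigma\big((z\wedge N)\vee(-N)\big).
\]
These functions are bounded and globally Lipschitz, and they satisfy
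\eqref{growth} with the same $L$. Let $u_N$ be the corresponding continuous
solution, and let $\tau_N:=\tau_N(u_N)$. By Lemma~\ref{lem:uniq},
$u_{N+1}=u_N$ up to time $\tau_N$, and $\tau_N\le\tau_{N+1}$.

Fix $T>0$ and apply Proposition~\ref{pr:tail} to $u_N$ with
$\lambda=\e^{-KT}\log N$. For all large $N$,
\[
  \P\{\tau_N\le T\}\le\big(C_T\,aL\,N^{-\exp(-KT)}\log N\big)^8,
\]
and the right side tends to $0$ as $N\to\infty$. Hence $\tau_N\uparrow\infty$
almost surely. The limit $u:=\lim_Nu_N$ is thus a continuous random field
that equals $u_N$ up to time $\tau_N$. Up to that time $b(u)=b_N(u_N)$ and
$\sigma(u)=\sigma_N(u_N)$. By locality, \eqref{mild} holds almost surely on
$\{t\le\tau_N\}$ for every $N$, and hence almost surely.
\end{proof}

\appendix
\section{Bounds for the Green's function}\label{app}

With $e_n(x)=\sqrt2\sin(n\pi x)$ and $\mu_n=n^2\pi^2/2$, the heat kernel and
semigroup are
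\[
  G_t(x,y)=\sum_{n\ge1}\e^{-\mu_nt}e_n(x)e_n(y),\qquad
  (\cG_t\varphi)(x)=\int_0^1G_t(x,y)\varphi(y)\,\d y\qquad(t>0),
\]
and $\cG_0$ is the identity. The kernel is the transition density of Brownian
motion killed at $\{0,1\}$. Hence $0\le G_t\le t^{-1/2}$ and
$\int_0^1G_t(x,y)\,\d y\le1$, which give
\begin{equation}\label{Gq}
  \int_0^1G_t(x,y)^q\,\d y\le t^{-(q-1)/2}\qquad(q\ge1).
\end{equation}
The following lemma is needed only for Theorem~\ref{th:L2}.

\begin{lemma}\label{lem:smooth}
Suppose that $\varphi e_1\in\L^1$, and let
$\varphi_n=\int_0^1\varphi e_n\,\d x$. Then
$\|\varphi\|_{\L^2}^2=\sum_n\varphi_n^2\in[0,\infty]$, and for $t>0$,
\begin{equation}\label{smooth}
  \|\cG_t\varphi\|_{\L^2}\le\min\Big(\|\varphi\|_{\L^2},\
  t^{-1/4}\|\varphi\|_{\L^1},\ t^{-3/4}\|\varphi e_1\|_{\L^1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $e_n/e_1$ is a polynomial of degree $n-1$ in $\cos(\pi x)$, and it
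is bounded by $n$ in absolute value. So the coefficients $\varphi_n$ exist,
and they determine $\varphi$ by the Weierstrass approximation theorem.
The first claim now follows from the Parseval and Riesz--Fischer theorems.
Next, $\|\cG_t\varphi\|_{\L^2}^2=\sum_n\e^{-2\mu_nt}\varphi_n^2$, which is at
most $\|\varphi\|_{\L^2}^2$. For the other two bounds, use
$\varphi_n^2\le2\|\varphi\|_{\L^1}^2$ and
$|\varphi_n|\le n\|\varphi e_1\|_{\L^1}$, together with
\[
  2\sum_{n\ge1}\e^{-\mu_nt}\le2\int_0^\infty\e^{-\pi^2z^2t/2}\,\d z\le t^{-1/2}
  \qquad\text{and}\qquad n^2\e^{-\mu_nt}\le t^{-1}.\qedhere
\]
\end{proof}

\end{document}
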